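\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\title[The blow-up criterion for Vlasov/Navier-Stokes equations]{A short proof and a correction of the blow-up criterion for Vlasov/Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\intr}{\int_{\R^d}}
\newcommand{\intrr}{\int_{\R^d\times\R^d}}

\begin{document}
\keywords{Sprays, blow-up, kinetic-fluid equations, moment inequalities, self-similar solutions}

\begin{abstract}
We revisit Choi's finite-time blow-up theorem for the Vlasov/Navier-Stokes equations. An exponent $d(\gamma-1)/2$ is missing from its hypothesis, and the theorem as printed is false: in every dimension, an explicit global solution satisfies all of its assumptions. With the exponent restored, we prove the theorem with the original constants and in the original range of parameters, and we show that no other exponent gives a true statement. The proof consists of two elementary inequalities at the initial time. It also shows that the corrected hypothesis is never satisfied, so the criterion produces no singular solution.
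\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the kinetic description of sprays, which goes back to Williams \cite{Will}, a cloud of droplets with distribution function $f(x,v,t)\ge0$ exchanges momentum with a gas of density $\rho(x,t)\ge 0$ and velocity $u(x,t)$. We consider the Cauchy problem, with $x,v\in\R^d$ and initial data $(f_0,\rho_0,u_0)$, for
\begin{equation}\label{main_eq}
\begin{aligned}
&\pa_t f+v\cdot\nabla_x f+\nabla_v\cdot(D(\rho,u-v)f)=Q(f,f),\\
&\pa_t\rho+\nabla_x\cdot(\rho u)=0,\\
&\pa_t(\rho u)+\nabla_x\cdot(\rho u\otimes u)+\nabla_x\rho^\gamma-\nabla_x\cdot\mathbb S=-\intr D(\rho,u-v)f\,dv.
\end{aligned}
\end{equation}
Here $\gamma>1$, $D$ is the drag, $Q$ models the interaction of the particles, and
\[
\mathbb S=\mu(\rho)\left(\nabla_xu+(\nabla_xu)^T\right)+\lambda(\rho)(\nabla_x\cdot u)\,\mathbb I .
\]
Throughout the paper we write
\[
\theta:=\frac{d(\gamma-1)}2 .
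\]

Integral moments have been used to exclude global smooth compressible flows since the works of Sideris \cite{Sid}, Chemin \cite{Che} and Xin \cite{Xin}. Jiu, Wang and Xin \cite{JWX} stated criteria that need no compact support, obtained by comparing upper and lower decay rates of the internal energy. Choi \cite{Choi} carried this method over to \eqref{main_eq}, and Choi and Jung \cite{CJ} later combined the same method with a local existence theory. In the main theorem of \cite{Choi}, the energy identity, a virial identity, estimates of the viscous terms and Gronwall's lemma lead to
\begin{equation}\label{old}
\frac{C_0}{(I_0+C_1t+C_2t^2)^{\theta}}\le\frac{C_3}{(t+1)^{2\theta}},
\end{equation}
with constants independent of $t$. Blow-up is then asserted when $C_0>C_2C_3$. However, letting $t\to\infty$ in \eqref{old} gives $C_0\le C_2^\theta C_3$. The hypothesis that belongs to this argument is therefore $C_0>C_2^\theta C_3$. The exponent $\theta$ does appear in the constant viscosity versions \cite[Corollary 2.1]{Choi} and \cite[Theorem 2.2]{JWX}. (Statements and their numbers are quoted from the arXiv versions.)

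We give a short proof of the theorem under the hypothesis $C_0>C_2^\theta C_3$. The whole time-dependent part of the earlier argument is replaced by the completion of one square, and the equations \eqref{main_eq} are not used at all. The proof shows that the theorem holds vacuously, because its hypothesis contradicts an inequality valid for all initial data. We do not prove the statement with $C_0>C_2C_3$, since it is false. We give a counterexample to it, and to the statement with any power of $C_2$ other than $\theta$.

Several ingredients are known. The functional $J$ below and the bound $E_i\le J$ come from \cite{Xin,JWX}. Lemma \ref{lem_moment} is Chemin's inequality \cite{Che}, which we prove with the constant needed here. The counterexample is a self-similar flow of the type found by Yuen \cite{Yuen}, Yeung and Yuen \cite{YY}, and Guo and Xin \cite{GX}. The possibility that an integral blow-up condition is empty was raised, for a different condition, by Rozanova \cite[Section 7]{Roz}. We have not found in the literature either the use of the identity \eqref{square} for this purpose or the failure of the printed statement.

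Section \ref{sec_pre} fixes the notation and states the results, which are proved in Section \ref{sec_pf}. Section \ref{sec_ext} treats the related systems considered in \cite{Choi}.

\section{Preliminaries and main results}\label{sec_pre}

\subsection{Physical quantities}
We keep the notation of \cite{Choi}.

\medskip
\noindent$\bullet$ Fluid mass and momentum weight:
\[
m_\rho:=\intr\rho\,dx,\qquad W:=\intr\rho u\cdot x\,dx+\intrr (x\cdot v)f\,dxdv .
\]
$\bullet$ Momentum of inertia:
\[
I:=\frac12\intr\rho|x|^2\,dx+\frac12\intrr f|x|^2\,dxdv=:I_\rho+I_f .
\]
$\bullet$ Total energy:
\[
E:=\frac12\intr\rho|u|^2dx+\frac1{\gamma-1}\intr\rho^\gamma dx+\frac12\intrr f|v|^2dxdv=:E_k+E_i+E_f .
\]
We also put $J:=I-W+E$. The initial values are denoted by $I_0,W_0,E_0,J_0$, and $m_\rho$ is evaluated at $t=0$. As in \cite{Choi}, all of them are assumed to be finite. With $\omega_d=\pi^{d/2}/\Gamma(d/2+1)$ the volume of the unit ball, set
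\[
C_0:=\frac{\omega_d^{1-\gamma}}{\gamma-1}\left(\frac{m_\rho}2\right)^{\gamma+\theta}.
\]
This is the constant $C_0$ of \cite{Choi}, since $\gamma+\theta=((d+2)\gamma-d)/2$.

\subsection{Main results}
The framework of \cite{Choi} consists of three structural assumptions and a solution class. They play no role in the proof of Theorem \ref{main_thm}, but the counterexample has to satisfy them.
\begin{itemize}
\item[{\bf (H1)}] $D(\rho,y)\cdot y\ge0$ for $\rho\ge0$ and $y\in\R^d$.
\item[{\bf (H2)}] $\int Q(f,f)\,dv=0$, $\int Q(f,f)v\,dv=0$ and $\iint Q(f,f)|v|^2\,dxdv\le0$.
\item[{\bf (H3)}] $\mu(\rho)\ge0$ and $\lambda(\rho)=2\rho\mu'(\rho)-2\mu(\rho)$, with $2\mu+d\lambda\ge0$.
\end{itemize}

\begin{definition}
A classical solution of \eqref{main_eq} on $[0,T]$ belongs to $\mathfrak S_0(T)$ if, with the other variables fixed, $f|D(\rho,u-v)|(|x|^2+|v|^2)\to0$ as $|v|\to\infty$, and each of
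\begin{gather*}
f|v|(|x|^2+|v|^2),\qquad \mu(\rho)|u|,\qquad \rho|u|(|x|^2+|u|^2+|u||\nabla_xu|),\\
\left(\rho^\gamma+(\mu(\rho)+\lambda(\rho))|\nabla_xu|\right)(|x|+|u|)
\end{gather*}
tends to $0$ as $|x|\to\infty$.
\end{definition}

For $1<\gamma<1+\frac1d$, and for positive constants $M_\mu,M_\lambda$ independent of $T$ such that
\begin{equation}\label{visc}
\|\mu(\rho)\|_{L^\infty(0,T;L^1(\R^d))}\le M_\mu,\qquad \|\lambda(\rho)\|_{L^\infty(0,T;L^1(\R^d))}\le M_\lambda,
\end{equation}
the remaining two constants of the criterion are
\[
C_2:=\frac12\left(\frac{M_\mu}2+\max\{2,d(\gamma-1)\}E_0\right),\qquad
C_3:=J_0+\frac{M_\mu/2+dM_\lambda/4}{1-d(\gamma-1)} .
\]
Our first result is \cite[Theorem 2.1]{Choi} with the exponent restored.

\begin{theorem}\label{main_thm}
Let $1<\gamma<1+\frac1d$, and let $(f,\rho,u)\in\mathfrak S_0(T)$ satisfy \eqref{visc}. If
\begin{equation}\label{cond}
C_0>C_2^{\theta}\,C_3,
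\end{equation}
then the life-span of the solution is finite. In fact, for $1<\gamma\le1+\frac2d$, all initial data satisfy
\begin{equation}\label{key}
C_0\le E_0^{\theta}J_0,
\end{equation}
and consequently \eqref{cond} never holds.
\end{theorem}

The second result shows that the correction is forced.

\begin{theorem}\label{main_thm2}
Let $d\ge1$, $1<\gamma<1+\frac1d$, and let $\beta\ne\theta$ be a real number. Take
\[
\mu(\rho)=\rho^\gamma,\qquad\lambda(\rho)=2(\gamma-1)\rho^\gamma,\qquad D=\rho(u-v),\qquad Q=0,
\]
so that {\bf (H1)}--{\bf (H3)} hold. Then there are constants $M_\mu,M_\lambda>0$ and a global solution of \eqref{main_eq}, which belongs to $\mathfrak S_0(T)$ and satisfies \eqref{visc} for every $T>0$, such that
\[
C_0>C_2^{\beta}\,C_3 .
\]
\end{theorem}

\begin{remark}
Since $\theta<\frac12$, the choice $\beta=1$ is allowed, and it disproves \cite[Theorem 2.1]{Choi} as printed. Under the additional assumption $C_2\ge1$, the printed hypothesis $C_0>C_2C_3$ implies \eqref{cond}, so that case is covered by Theorem \ref{main_thm}.
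\end{remark}

\section{The blow-up criterion for classical solutions}\label{sec_pf}

\subsection{Proof of Theorem \ref{main_thm}}
In this subsection every quantity is evaluated at $t=0$, and $1<\gamma\le1+\frac2d$, that is, $0<\theta\le1$.

\begin{lemma}\label{lem_square}
We have $E_i\le J$ and $E_iI\le EJ$.
\end{lemma}

\begin{proof}
Let $K:=E_k+E_f=E-E_i$. The Cauchy-Schwarz inequality gives $W^2\le4IK$. Hence $J-E_i=I-W+K\ge0$, and
\begin{equation}\label{square}
EJ-E_iI=\left(E-\frac W2\right)^2+\left(IK-\frac{W^2}4\right)\ge0 .
\end{equation}
\end{proof}

\begin{lemma}\label{lem_moment}
We have $C_0\le E_iI_\rho^{\theta}$.
\end{lemma}

\begin{proof}
We may assume $m_\rho>0$. Put $q:=\theta/\gamma\in(0,1)$ and $A:=\omega_d^{1-1/\gamma}\|\rho\|_{L^\gamma}$. By H\"older's inequality, the fluid mass in the ball $\{|x|^2\le r\}$ is at most $Ar^q$. Defining $R$ by $AR^q=m_\rho$, we get
\[
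2I_\rho=\int_0^\infty\!\!\int_{|x|^2>r}\rho\,dx\,dr\ge\int_0^R(m_\rho-Ar^q)\,dr=\frac{m_\rho R}{1+1/q}.
\]
Bernoulli's inequality gives $(1+1/q)^q\le2$, and so $AI_\rho^q\ge(m_\rho/2)^{1+q}$. Raise this to the power $\gamma$ and use $A^\gamma=\omega_d^{\gamma-1}(\gamma-1)E_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_thm}]
By the two lemmas and $I_\rho\le I$,
\[
C_0\le E_iI^\theta=(E_iI)^\theta E_i^{1-\theta}\le(EJ)^\theta J^{1-\theta}=E^\theta J .
\]
This is \eqref{key}. If $\gamma<1+\frac1d$, then $E_0\le C_2$ and $0\le J_0\le C_3$, whence $C_0\le C_2^\theta C_3$. Thus no solution, and in particular no global solution, satisfies \eqref{cond}.
\end{proof}

\subsection{Proof of Theorem \ref{main_thm2}}
We construct a family of global solutions depending on a length $L>0$, and then choose $L$.

\medskip
$\bullet$ {\it The expansion rate.} Let $k:=2+2d(\gamma-1)$, and let $a(t)>0$ be the maximal forward solution of
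\begin{equation}\label{ode}
a''=\left(1-k\frac{a'}a\right)a^{-2\theta-1},\qquad a(0)=1,\quad a'(0)=0 .
\end{equation}
Then
\[
\frac d{dt}\left(\theta (a')^2+a^{-2\theta}\right)=-2\theta k\,(a')^2a^{-2\theta-2}\le0 .
\]
It follows that $a\ge1$ and $|a'|\le\theta^{-1/2}$. Therefore $a$ exists and is smooth for all $t\ge0$.

\medskip
$\bullet$ {\it The solution.} Set $f:=0$ and
\[
\rho(x,t):=\frac1{a^d}\,\rho_0\!\left(\frac xa\right),\qquad u(x,t):=\frac{a'}a\,x,\qquad
\rho_0(x):=\left(\frac{\gamma-1}{2\gamma}\,(L^2-|x|^2)_+\right)^{\frac1{\gamma-1}} .
\]
The velocity is smooth. The density is of class $C^j$ for every integer $j<1/(\gamma-1)$, and in particular for $j=d\ge1$. The kinetic equation holds trivially. The continuity equation holds because $\rho$ is the image of $\rho_0$ under the flow $x\mapsto a(t)x$ of $u$. Moreover,
\[
\pa_tu+u\cdot\nabla_xu=\frac{a''}a\,x,\qquad
\mathbb S=k\,\frac{a'}a\,\rho^\gamma\,\mathbb I,\qquad
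\nabla_x\rho^\gamma=-a^{-2\theta-2}\rho\,x
\]
on all of $\R^d$. The left-hand side of the momentum equation is thus
\[
\frac{\rho\,x}a\left(a''-\left(1-k\frac{a'}a\right)a^{-2\theta-1}\right),
\]
which vanishes by \eqref{ode}. So $(0,\rho,u)$ is a global classical solution. It belongs to every $\mathfrak S_0(T)$, since $\rho(\cdot,t)$ has compact support and $\mu(0)=\lambda(0)=0$. Since $u_0=0$ and $a\ge1$,
\[
\intr\rho^\gamma\,dx=a^{-2\theta}\intr\rho_0^\gamma\,dx\le(\gamma-1)E_0 .
\]
Hence \eqref{visc} holds for all $T$ with $M_\mu:=(\gamma-1)E_0$ and $M_\lambda:=2(\gamma-1)^2E_0$.

\medskip
$\bullet$ {\it The choice of $L$.} We write $\propto$ for equality up to a positive factor independent of $L$. We have $W_0=0$, and the substitution $x=Ly$ gives
\[
m_\rho\propto L^{\frac{2(1+\theta)}{\gamma-1}},\qquad I_0\propto E_0\propto s:=L^{\frac{2(\gamma+\theta)}{\gamma-1}} .
\]
Therefore $C_0\propto s^{1+\theta}$ and $C_2\propto C_3\propto s$, so that
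\[
\frac{C_0}{C_2^\beta C_3}\propto s^{\theta-\beta}.
\]
This ratio exceeds $1$ for small $L$ if $\beta>\theta$, and for large $L$ if $\beta<\theta$. \qed

\begin{remark}
For a concrete instance, take $d=1$, $\gamma=\frac32$ and $L=1$, so that $\rho_0=\frac1{36}(1-x^2)_+^2$ and $u_0=0$. Then
\[
m_\rho=\tfrac4{135},\quad I_0=\tfrac2{945},\quad E_0=\tfrac8{945},\quad M_\mu=M_\lambda=\tfrac4{945},\quad C_2=\tfrac1{105},\quad C_3=\tfrac{16}{945},
\]
and
\[
C_0=\sqrt2\left(\tfrac2{135}\right)^{7/4}>\left(\tfrac2{135}\right)^2=\tfrac{16}{72900}>\tfrac{16}{99225}=C_2C_3 .
\]
\end{remark}

\begin{remark}
Neither the growth of $u$ nor the absence of particles is essential. Every term of \eqref{main_eq} that contains $u$ vanishes outside the support of $\rho$. We may therefore multiply $u$ by $\chi(x/a(t))$, where $\chi\in C_c^\infty(\R^d)$ equals $1$ near $\{|x|\le L\}$. We may also take $f=\varepsilon g(x-tv,v)$, with $0\le g\in C_c^\infty$ supported in $\{x_1>L,\ v_1>L\theta^{-1/2}\}$. Indeed, $a(t)\le1+\theta^{-1/2}t$ gives $\rho f\equiv0$, so \eqref{main_eq} still holds, and the strict inequality $C_0>C_2^\beta C_3$ persists for small $\varepsilon>0$.
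\end{remark}

\section{Further extensions}\label{sec_ext}

Since \eqref{key} does not involve the equations, it applies to the other criteria of the same form. The hypothesis of \cite[Corollary 2.1]{Choi} is exactly the negation of \eqref{key}. Both hypotheses of \cite[Theorem 2.2]{Choi} read $C_0>C_2C'$ with some $C'\ge J_0$, so they too become empty once $C_2$ is replaced by $C_2^\theta$.

\subsection{Isentropic compressible Navier-Stokes equations}
With $f_0=0$, inequality \eqref{key} shows that no data satisfy the condition of \cite[Theorem 2.2]{JWX}, or the conditions of \cite[Theorem 4.1]{Choi} with the exponent restored. The solution constructed for Theorem \ref{main_thm2} has $f=0$, so it also disproves the general case of \cite[Theorem 4.1]{Choi} as printed.

\subsection{Two-phase fluid equations}
Suppose that the particles form a pressureless fluid with density $n$ and velocity $w$. The proof of Lemma \ref{lem_square} is unchanged when $f\,dxdv$ is replaced by the measure $n(x)\,dx\,\delta_{w(x)}(dv)$. Hence \eqref{key} holds for the two-phase quantities. The general case of \cite[Theorem 4.2]{Choi}, with the exponent restored, follows as before and is again vacuous.

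\subsection{Thick sprays model}
Here each fluid integral carries the volume fraction $\alpha\in[0,1]$ as a weight, which defines $C_0^\alpha$, $E_0^\alpha$ and $J_0^\alpha$. Apply \eqref{key} to $(f_0,\alpha_0\rho_0,u_0)$ and use $(\alpha_0\rho_0)^\gamma\le\alpha_0\rho_0^\gamma$. This gives $C_0^\alpha\le(E_0^\alpha)^\theta J_0^\alpha$ for $1<\gamma\le1+\frac2d$. Thus \cite[Theorem 4.3]{Choi} holds as stated, and no data satisfy its hypothesis.

\end{document}
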